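\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\na}{\mathbb{N}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\into}{\int_\Omega}
\newcommand{\Sab}{\mathcal{S}_{\alpha\beta}}

\title[Continua and intervals of bifurcation points]{Short proofs for continua of solutions and intervals of bifurcation points in semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio on the Dirichlet problem for $-\Delta u=\lambda f(u)$, where $f\geq 0$ has several zeros. The $\subset$-shaped continuum between consecutive zeros is obtained with no degree computation, by cutting a single continuum of fixed points at a maximal solution. The intervals of bifurcation points for $f(s)=s^r(1+\sin s)g(s)$ and $f(s)=s^r(1+\sin\frac1s)g(s)$ come from one energy inequality, which is the same at zero and at infinity.
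\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega\subset\re^N$ be a smooth bounded open set and let $f\colon[0,\infty)\to[0,\infty)$ be continuous, extended by $f(0)$ to the negative axis. For $\lambda\geq0$ we study the problem
\begin{equation}
\tag{$P_\lambda$}\label{P}
\begin{cases}
-\Delta u=\lambda f(u) &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Solutions are taken in $H_0^1(\Omega)\cap L^\infty(\Omega)$, and they are nonnegative. We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$ and $\mathcal S\subset[0,\infty)\times L^\infty(\Omega)$ for the set of pairs $(\lambda,u)$ solving \eqref{P}. A \emph{continuum} is a closed connected set. Put
\[
\mathcal N_0=\{(\lambda,u)\in\mathcal S: u\neq0\},\qquad
\mathcal N_\infty=\{(\lambda,u/\|u\|^2):(\lambda,u)\in\mathcal N_0\}.
\]
For $\ell\in\{0,\infty\}$, a number $\lambda\geq0$ is a \emph{bifurcation point from $\ell$} if $(\lambda,0)\in\overline{\mathcal N_\ell}$, that is, if there are $(\mu_k,v_k)\in\mathcal N_0$ with $\mu_k\to\lambda$ and $\|v_k\|\to\ell$. It is a \emph{branching point from $\ell$} if some continuum in $\overline{\mathcal N_\ell}$ contains $(\lambda,0)$ and is not contained in the axis $\{u=0\}$. (This last requirement is implicit in \cite{CMM}; without it the singleton would qualify.)

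When $f$ is asymptotically linear at $\ell$, the classical theory \cite{Rab,AH} gives one bifurcation point, and it is a branching point. Positive zeros of $f$ change the picture, because they split $\mathcal S$ into layers. For consecutive zeros $0<\alpha<\beta$, let
\[
\Sab=\{(\lambda,u)\in\mathcal S:\alpha<\|u\|<\beta\},\qquad
\lambda_{\alpha\beta}=\inf\{\lambda:(\lambda,u)\in\Sab\text{ for some }u\}.
\]
Hess \cite{Hess} found two solutions in such a layer for large $\lambda$. Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio \cite{CMM} showed that the layer contains a $\subset$-shaped continuum, and that infinitely many layers may produce a half-line of bifurcation points with no branching point. Our purpose is to prove these results by simpler means.

At a zero $\sigma>0$ of $f$ we use the condition
\begin{equation}\label{L}
\limsup_{s\to\sigma^-}\frac{f(s)}{\sigma-s}<\infty.
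\end{equation}
It follows from the hypothesis of \cite{CMM}, namely that $f(s)+Ms$ increases on a left neighborhood of $\sigma$, since then $f(s)+Ms\leq M\sigma$ there. The first result is \cite[Theorem~1.1]{CMM}.

\begin{theorem}\label{th:continuum}
Let $0<\alpha<\beta$ be consecutive zeros of $f$, both satisfying \eqref{L}. Then $0<\lambda_{\alpha\beta}<\infty$, and the projection of $\Sab$ on the $\lambda$-axis is $[\lambda_{\alpha\beta},\infty)$. Suppose also that
\begin{equation}\label{M}
f(s)+Ms\ \text{ is nondecreasing on }(0,\beta)\text{ for some }M>0.
\end{equation}
Then $\Sab$ contains an unbounded continuum $\Sigma$ which is $\subset$-shaped, in the following sense:
\begin{enumerate}[i)]
\item the least value of $\lambda$ on $\Sigma$ is $\lambda_{\alpha\beta}$;
\item for each $\lambda>\lambda_{\alpha\beta}$, $\Sigma$ contains two different solutions of \eqref{P}.
\end{enumerate}
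\end{theorem}

Next, let $g$ be continuous on $[0,\infty)$ with $0<\inf g\leq\sup g<\infty$, and consider the two families
\begin{align}
f(s)&=s^r(1+\sin s)\,g(s), & r&\geq0, & \ell&=\infty,\tag{$Q$}\label{Q}\\
f(s)&=s^r\left(1+\sin\tfrac1s\right)g(s), & r&>0, & \ell&=0.\tag{$R$}\label{R}
\end{align}
Let $n(\lambda)$ be the number of solutions of \eqref{P}. The second result combines Theorems~1.2 and~1.3 of \cite{CMM}, where $g$ is also assumed to be of class $\mathcal C^1$.

\begin{theorem}\label{th:models}
Let $f$ and $\ell$ be given by \eqref{Q} or \eqref{R}. Then $n(\lambda)\to\infty$ as $\lambda\to\infty$, and there is no branching point from $\ell$. Moreover:
\begin{enumerate}[i)]
\item If $r<1$ in \eqref{Q}, or $r>1$ in \eqref{R}, there is no bifurcation point from $\ell$.
\item If $r=1$, the bifurcation points from $\ell$ form an interval $[\tilde\lambda,\infty)$ with $0<\tilde\lambda<\infty$, and $n(\lambda)=\infty$ for all $\lambda>\tilde\lambda$.
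\item If $r>1$ in \eqref{Q}, or $r<1$ in \eqref{R}, every $\lambda>0$ is a bifurcation point from $\ell$ and satisfies $n(\lambda)=\infty$.
\end{enumerate}
\end{theorem}

In \cite{CMM}, the continuum of Theorem~\ref{th:continuum} is built by the Leray--Schauder degree, in the spirit of Arcoya and Carmona \cite{AC}. That proof needs an auxiliary supersolution, two degree computations and an abstract lemma on $\subset$-shaped continua. We keep from it the idea of comparing with the maximal solution $v$ at $\lambda_{\alpha\beta}$, and none of those three ingredients. We prolong the problem beyond a given value of $\lambda$ by a homotopy that pushes every fixed point above $v$. Browder's theorem \cite{Bro} gives one continuum joining the two ends of the homotopy. This continuum has to pass through $(\lambda_{\alpha\beta},v)$, and cutting it there gives both arms of the $\subset$. We have not seen this argument elsewhere.

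Theorem~\ref{th:models} is derived in \cite{CMM} from the growth rate of the thresholds $\lambda_{\alpha\beta}$ of all the layers. Finding this rate takes radial subsolutions and two long estimates of singular integrals. The theorem does not need the rate, and we do not recover it. Instead we minimize the energy below a zero of $f$, an idea due to Hess \cite{Hess} and used for oscillating nonlinearities by Omari and Zanolin \cite{OZ}. The closest work is that of Mart\'inez Aparicio and Torres-Latorre \cite{MT}, who apply this idea, with the same kind of test function as ours, to sign-changing $f$ and to the $p$-Laplacian. Their results contain the existence and nonexistence of bifurcation points in Theorem~\ref{th:models}, except between two thresholds when $r=1$. In that generality they treat $\ell=0$ and $\ell=\infty$ separately, the latter by comparing minimizers along a diagonal subsequence, and they exclude bifurcation by reduction to a radial equation. For $f\geq0$ we replace both existence arguments by the single inequality \eqref{key}, which also shows that $\Sab\neq\emptyset$. Nonexistence takes one comparison with the torsion function, much like the lower bound in \cite{CMM}.

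Section~\ref{sec:layer} contains three lemmas and the proof of Theorem~\ref{th:continuum}. In Section~\ref{sec:sequence} we deal with a sequence of zeros and prove Theorem~\ref{th:models}. That section does not use the continuum $\Sigma$.

\section{Behavior of the solution set between consecutive zeros}\label{sec:layer}

Let $E=\{u\in\mathcal C^1(\overline\Omega):u=0\text{ on }\partial\Omega\}$. By the $W^{2,p}$ estimates \cite[Chapter~9]{GT}, for $k\geq0$ the operator $(-\Delta+k)^{-1}\colon L^\infty(\Omega)\to E$ is compact, and it preserves order. In particular, $\mathcal S$ is closed and its bounded closed subsets are compact. We set
\[
F(s)=\int_0^sf(t)\,\mathrm dt,\qquad I_\lambda(w)=\frac12\into|\nabla w|^2-\lambda\into F(w).
\]

We begin with two classical facts; see \cite{AH} for the first and \cite[Section~I.2]{Str} for the second.

\begin{lemma}\label{lem:gap}
If $\sigma>0$ is a zero of $f$ satisfying \eqref{L}, no solution of \eqref{P} has norm $\sigma$.
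\end{lemma}

\begin{proof}
By \eqref{L} and continuity, $f(s)\leq L(\sigma-s)$ on $[0,\sigma]$ for some $L>0$. If $u\leq\sigma$ is a solution, then $w=\sigma-u\geq0$ satisfies $-\Delta w+\lambda Lw\geq0$ in $\Omega$ and $w=\sigma$ on $\partial\Omega$. By the strong maximum principle, $w>0$ on $\overline\Omega$.
\end{proof}

\begin{lemma}\label{lem:min}
Let $\sigma>0$ be a zero of $f$, let $0\leq\mu\leq\lambda$, and let $v\leq\sigma$ solve $(P_\mu)$. Then \eqref{P} has a solution that belongs to $\{w\in H_0^1(\Omega):v\leq w\leq\sigma\}$ and minimizes $I_\lambda$ on this set.
\end{lemma}

\begin{proof}
The function $h(x,s)=f(\min\{\max\{s,v(x)\},\sigma\})$ is bounded. Hence
\[
J(w)=\frac12\into|\nabla w|^2-\lambda\into\int_0^{w(x)}h(x,s)\,\mathrm ds\,\mathrm dx
\]
has a minimizer $u$ in $H_0^1(\Omega)$, and $-\Delta u=\lambda h(x,u)$. We have $-\Delta u=0$ where $u>\sigma$, and $-\Delta(v-u)=(\mu-\lambda)f(v)\leq0$ where $u<v$. Testing with $(u-\sigma)^+$ and $(v-u)^+$ gives $v\leq u\leq\sigma$, so $u$ solves \eqref{P}. Finally, $J-I_\lambda$ is constant on $\{v\leq w\leq\sigma\}$.
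\end{proof}

The next inequality is the only estimate we need in order to produce nontrivial solutions.

\begin{lemma}\label{lem:key}
For each $\theta\in(0,1)$ there is $C_\theta>0$, depending only on $\theta$ and $\Omega$, with the following property. For every zero $\sigma>0$ of $f$ and every $\lambda>0$, problem \eqref{P} has a solution $u\leq\sigma$ with
\begin{equation}\label{key}
F(\|u\|)\geq\theta F(\sigma)-C_\theta\,\frac{\sigma^2}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in\mathcal C_c^\infty(\Omega)$ with $0\leq\eta\leq1$ and $|\{\eta=1\}|\geq\theta|\Omega|$. Let $u$ be given by Lemma~\ref{lem:min} with $\mu=0$ and $v=0$. Since $F$ is nonnegative and nondecreasing on $[0,\infty)$,
\[
-\lambda|\Omega|F(\|u\|)\leq I_\lambda(u)\leq I_\lambda(\sigma\eta)\leq\frac{\sigma^2}{2}\into|\nabla\eta|^2-\lambda\theta|\Omega|F(\sigma).\qedhere
\]
\end{proof}

For the continuum we use two standard results from topology.

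\begin{enumerate}[(A)]
\item \emph{Browder's theorem} \cite{Bro}. If $X$ is a Banach space and $H\colon[a,b]\times X\to X$ is continuous with relatively compact range, then $\{(t,u):u=H(t,u)\}$ contains a compact connected set that meets both $\{t=a\}$ and $\{t=b\}$. This parametric form of Schauder's theorem can itself be proved without degree theory; see \cite{SS}.
\item \emph{Boundary bumping} \cite[Chapter~V]{Nad}. If $A$ is a nonempty proper closed subset of a compact connected metric space, then every component of $A$ meets the boundary of $A$.
\end{enumerate}

\begin{proof}[{\bf Proof of Theorem~\ref{th:continuum}}]
We write $\lambda_*=\lambda_{\alpha\beta}$ and proceed in four steps.

{\bf First step.} \emph{The projection of $\Sab$.} By Lemma~\ref{lem:gap},
\[
\Sab=\{(\lambda,u)\in\mathcal S:\alpha\leq\|u\|\leq\beta\},
\]
which is a closed set. Choose $\theta\in(0,1)$ with $\theta F(\beta)>F(\alpha)$. For large $\lambda$, Lemma~\ref{lem:key} gives a solution $u\leq\beta$ with $F(\|u\|)>F(\alpha)$, so $\Sab\neq\emptyset$. By compactness the infimum $\lambda_*$ is attained, and $\lambda_*>0$ because only $u=0$ solves $(P_0)$. Lemma~\ref{lem:min}, with $\mu=\lambda_*$ and $\sigma=\beta$, then gives a point of $\Sab$ for every $\lambda\geq\lambda_*$.

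{\bf Second step.} \emph{The maximal solution.} From now on assume \eqref{M} and fix $\mu>\lambda_*$. For $0\leq\lambda\leq\mu$ and $u\in\mathcal C(\overline\Omega)$, put $\bar u=\min\{u^+,\beta\}$ and
\[
T_\lambda u=(-\Delta+\mu M)^{-1}\big(\lambda f(\bar u)+\mu M\bar u\big).
\]
On $[0,\beta]$ the function $\lambda f(s)+\mu Ms$ is nondecreasing, with values in $[0,\mu M\beta]$. Thus $T_\lambda$ preserves order, $0\leq T_\lambda u\leq\beta$, and the fixed points of $T_\lambda$ are the solutions of \eqref{P} with $u\leq\beta$. The map $(\lambda,u)\mapsto T_\lambda u\in E$ is continuous and has relatively compact range.

The iterates $T_{\lambda_*}^k\beta$ decrease and lie above every fixed point of $T_{\lambda_*}$. So they converge in $E$ to the largest solution $v\leq\beta$ of $(P_{\lambda_*})$, which does not depend on $\mu$. By the first step, $p=(\lambda_*,v)\in\Sab$. Let $\Sigma$ be the component of $p$ in $\Sab$. It is a continuum satisfying i), and it remains to find two points of $\Sigma$ with $\lambda=\mu$.

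If $v$ vanishes on some components of $\Omega$, then $f(0)=0$, and we discard those components, extending solutions by zero. So we may assume that $f(v)\not\equiv0$ on each component. For $\lambda_*<\lambda\leq\mu$ and $u\geq v$ we have
\[
(-\Delta+\mu M)(T_\lambda u-v)\geq(\lambda-\lambda_*)f(v)\geq0.
\]
The strong maximum principle and Hopf's lemma then give
\begin{equation}\label{hopf}
T_\lambda u-v\ \text{ is an interior point of }\{w\in E:w\geq0\}.
\end{equation}

{\bf Third step.} \emph{One continuum, cut at $p$.} Define $H\colon[0,\mu+1]\times E\to E$ by
\[
H(t,u)=T_{\min\{t,\mu\}}u+(t-\mu)^+v.
\]
By (A), there is a compact connected set $C\subset\{(t,u):u=H(t,u)\}$ that meets $\{t=0\}$ and $\{t=\mu+1\}$. Its points with $t\leq\mu$ belong to $\mathcal S$; in particular $(0,0)\in C$. Consider the closed set
\[
C^+=\{(t,u)\in C:t\geq\lambda_*,\ u\geq v\}.
\]
It does not contain $(0,0)$. It contains the points of $C$ with $t=\mu+1$, since there $u=T_\mu u+v\geq v$. As $C$ is connected, $C^+$ is not open in $C$.

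On the other hand, $C^+\setminus\{p\}$ is open in $C$. Indeed, a point $(t,u)$ of this set has $t>\lambda_*$, by the maximality of $v$. As $u\geq T_{\min\{t,\mu\}}u$, it follows from \eqref{hopf} that all nearby points also have $t>\lambda_*$ and $u\geq v$.

Therefore $p\in C^+$, and $C^-=(C\setminus C^+)\cup\{p\}$ is closed. The closed sets $C^+$ and $C^-$ cover $C$ and meet only at $p$. So both are connected: a relatively open and closed subset of either one that misses $p$ is open and closed in $C$, hence empty.

{\bf Fourth step.} \emph{The two arms.} Each of $C^\pm$ has a point with $t>\mu$. We know this for $C^+$. If it failed for $C^-$, then $C^-$ would be a connected subset of $\mathcal S$ containing $(0,0)$ and $p$. It would then contain a solution of norm $\alpha$, contrary to Lemma~\ref{lem:gap}.

By (B), the component of $p$ in $C^\pm\cap\{t\leq\mu\}$ contains a point $(\mu,u^\pm)$. This component is a connected subset of $\mathcal S$ on which the norm avoids $\alpha$ and $\beta$, so it lies in $\Sigma$. Finally, $u^+\neq u^-$, because $C^+\cap C^-=\{p\}$ and $\mu>\lambda_*$. Since $\mu>\lambda_*$ was arbitrary, ii) holds and $\Sigma$ is unbounded.
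\end{proof}

\section{Behavior of the solution set when the zeros tend to zero or to infinity}\label{sec:sequence}

We first describe the set of bifurcation points for a general $f$ with a sequence of zeros, along the lines of \cite[Section~3]{CMM}. Then we locate its endpoint for \eqref{Q} and \eqref{R}.

\begin{proposition}\label{prop:halfline}
Let $\ell\in\{0,\infty\}$ and suppose that $f$ has positive zeros $\alpha_k\to\ell$ satisfying \eqref{L}. Then there is $\tilde\lambda\in[0,\infty]$ such that the bifurcation points from $\ell$ are the real numbers $\lambda\geq\tilde\lambda$, and $n(\lambda)=\infty$ for all $\lambda>\tilde\lambda$. There is no branching point from $\ell$.
\end{proposition}

\begin{proof}
Let $\mu$ be a bifurcation point from $\ell$ and let $\lambda>\mu$. Take $(\mu_k,v_k)\in\mathcal N_0$ with $\mu_k\to\mu$ and $\|v_k\|\to\ell$. For large $k$ we have $\mu_k<\lambda$, and we can choose zeros $\sigma_k\geq\|v_k\|$ with $\sigma_k\to\ell$. Lemma~\ref{lem:min} gives solutions $u_k$ of \eqref{P} with $v_k\leq u_k\leq\sigma_k$. They are nontrivial and $\|u_k\|\to\ell$, so $\lambda$ is a bifurcation point and $n(\lambda)=\infty$. Since the bifurcation points form a closed set, the first assertion holds with $\tilde\lambda$ their infimum ($\tilde\lambda=\infty$ if there are none).

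Since $\mathcal S$ is closed, the points of $\overline{\mathcal N_\ell}$ off the axis $\{u=0\}$ belong to $\mathcal N_\ell$. On a connected set joining the axis to such a point, the norm takes all small positive values. A branching point would therefore give solutions of every small norm if $\ell=0$, and of every large norm if $\ell=\infty$. This contradicts Lemma~\ref{lem:gap} with $\sigma=\alpha_k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:models}}]
The positive zeros of $f$ are $\alpha_k=2\pi k-\frac\pi2$ in \eqref{Q} and $\alpha_k=(2\pi k-\frac\pi2)^{-1}$ in \eqref{R}, with $k\geq1$. They satisfy \eqref{L}, because near each of them $f$ is the product of a bounded function and a smooth function vanishing there. The first part of Theorem~\ref{th:continuum}, applied to $m$ different layers, gives $n(\lambda)\geq m$ for all large $\lambda$. By Proposition~\ref{prop:halfline}, it only remains to show that $\tilde\lambda=\infty$ in case i), $0<\tilde\lambda<\infty$ in case ii), and $\tilde\lambda=0$ in case iii). Note that, as $s\to\ell$, the power $s^{r-1}$ tends to $0$, $1$ and $\infty$ in these three cases, respectively.

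{\bf First step.} \emph{Lower bound for $\tilde\lambda$.} Let $e=(-\Delta)^{-1}1$ and $a=2\|e\|\sup g$. Every $(\lambda,u)\in\mathcal N_0$ satisfies $u\leq2\lambda(\sup g)\|u\|^re$, and hence
\[
1\leq a\lambda\|u\|^{r-1}.
\]
Letting $\|u\|\to\ell$, we get $\tilde\lambda=\infty$ in case i) and $\tilde\lambda\geq1/a$ in case ii).

{\bf Second step.} \emph{Upper bound for $\tilde\lambda$.} The change of variables $t=sy$ in \eqref{Q}, or $t=s/y$ in \eqref{R}, gives
\[
F(s)\geq(\inf g)\,s^{r+1}\Big(\frac1{r+1}+\rho(s)\Big),
\]
where, respectively,
\[
\rho(s)=\int_0^1y^r\sin(sy)\,\mathrm dy\qquad\text{or}\qquad\rho(s)=\int_1^\infty y^{-r-2}\sin(y/s)\,\mathrm dy.
\]
By the Riemann--Lebesgue lemma, $\rho(s)\to0$ as $s\to\ell$. So there is $c>0$ such that $F(\alpha_k)\geq c\,\alpha_k^{r+1}$ for large $k$.

Take any $\lambda>0$ in case iii), and any $\lambda\geq4C_{1/2}/c$ in case ii). For large $k$, Lemma~\ref{lem:key} with $\theta=\frac12$ gives a solution $u_k\leq\alpha_k$ of \eqref{P} with
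\[
F(\|u_k\|)\geq F(\alpha_k)\Big(\frac12-\frac{C_{1/2}}{c\lambda\,\alpha_k^{r-1}}\Big)\geq\frac14F(\alpha_k)>0.
\]
If $\ell=0$, then $0<\|u_k\|\leq\alpha_k\to0$. If $\ell=\infty$, then $F(\alpha_k)\to\infty$, and so $\|u_k\|\to\infty$. In both cases $\lambda$ is a bifurcation point from $\ell$. Hence $\tilde\lambda=0$ in case iii) and $\tilde\lambda<\infty$ in case ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A. Ambrosetti and P. Hess, \emph{Positive solutions of asymptotically linear elliptic eigenvalue problems}, J. Math. Anal. Appl. 73 (1980), 411--422.

\bibitem{AC} D. Arcoya and J. Carmona, \emph{On two problems studied by A. Ambrosetti}, J. Eur. Math. Soc. 8 (2006), 181--188.

\bibitem{Bro} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. 4 (1960), 183--191.

\bibitem{CMM} J. Carmona Tapia, A. J. Mart\'inez Aparicio and P. J. Mart\'inez-Aparicio, \emph{Intervals of bifurcation points for semilinear elliptic problems}, arXiv:2412.11690 (2024).

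\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hess} P. Hess, \emph{On multiple positive solutions of nonlinear elliptic eigenvalue problems}, Comm. Partial Differential Equations 6 (1981), 951--961.

\bibitem{MT} A. J. Mart\'inez Aparicio and C. Torres-Latorre, \emph{Existence and nonexistence of infinitely many solutions to elliptic problems with oscillating nonlinearities}, arXiv:2603.23045 (2026).

\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{OZ} P. Omari and F. Zanolin, \emph{Infinitely many solutions of a quasilinear elliptic problem with an oscillatory potential}, Comm. Partial Differential Equations 21 (1996), 721--733.

\bibitem{Rab} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

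\bibitem{SS} E. Solan and O. N. Solan, \emph{Browder's theorem through Brouwer's fixed point theorem}, arXiv:2107.02428 (2021).

\bibitem{Str} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\end{thebibliography}

\end{document}
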